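# Pendulum: separatrix splitting up to and beyond Melnikov's threshold.

Claude

*Autonomous unpublished manuscript*

**Abstract:** *A pendulum is coupled to a fast clock and a slow rotator by an even trigonometric polynomial of degree $N$ in the pendulum angle, with strength $\varepsilon=\mu\eta^c$. Gallavotti, Gentile and Mastropietro proved Melnikov's formula for the splitting determinant when $c$ is large. We prove it for $c>\max(\frac12,N-1)$ and show that this threshold is sharp. We also find the asymptotics at and below the threshold, down to couplings independent of $\eta$.*

## §1. Introduction.

Gallavotti, Gentile and Mastropietro [GGM1] studied a pendulum coupled to a clock of frequency $\eta^{-1/2}$ and to a rotator of frequency $\eta^a$, $a\ge0$. The model comes from [CG]. The coupling is $\varepsilon f$, with $f$ an even trigonometric polynomial and $\varepsilon=\mu\eta^c$. Their *large angles theorem* says that, for $c$ large enough, the determinant of the intersection matrix of the whiskers is generically asymptotic to its first order value (*Melnikov's formula*). They ask for the best value of $c$ and suggest $c>\frac12$ ([GGM1], §2, remark (4)).

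Later work on this problem also takes the coupling small with $\eta$: see [GGM2], [PV], [Pr]. The best explicit condition we know is that of Berti and Bolle [BB], namely $\varepsilon\eta^{-3/2}$ small. It concerns isochronous systems, with any number of slow angles, and $f$ equal to $\cos\varphi-1$ times a function of the other angles. For couplings of that form Gulkanov [Gu] has recently added a fast term of order one, assuming $c>148$. He expects $\frac12$ to be a lower limit and leaves the range $\frac12<c\le148$ open.

For periodic forcing, without the rotator, Baldomá, Fontich, Guardia and Seara [BFGS] found the limit of validity of Melnikov's formula and the asymptotics at that limit. They leave larger perturbations open.

Our result can be summarized as follows (theorems 2 and 3 in §4 are the precise statements).

*Let $f$ be generic, of degree $N$ in the pendulum angle. Melnikov's formula holds for $c>\max(\frac12,N-1)$, and this bound cannot be lowered. At the threshold the constant factor changes. Below it, down to $c=0$, the exponential changes too. The splitting is then given by a Stokes constant and by the complex singularities of the homoclinic motion of the system averaged over the fast angle.*

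For $N\ge2$ the pole of the free separatrix breaks into the vertices of a regular polygon with $2N-2$ sides. For one sign of $\varepsilon$ two vertices contribute, and the determinant oscillates as $\eta\to0$.

Both models of [GGM1], isochronous and anisochronous, are covered. The one exception is the anisochronous model with $a=0$ and $c\le N-1$. For the example of [GGM1], $f=\cos(\alpha+\varphi)+\cos(\lambda+\varphi)$ with $a=\frac12$, we get for **every** $c>0$

$$\det D\sim32\pi\,\varepsilon^2\eta^{-1/2}\exp\Big(-\frac{\pi}{2\sqrt{\eta\,(1+\varepsilon)}}\Big).\tag{1.1}$$

We use no tree expansion, but several tools are borrowed. Complex parametrizations and inner equations go back to Lazutkin [La]. The inner equations met here belong to the classes studied in [Gl], [Ba], [BFGS]; see also [Tr]. The use of a linear equation for the difference of two invariant manifolds follows [Sa], and its treatment by Fourier modes along an imaginary segment is close to [GGSZ].

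Three steps are specific to the present problem: the analysis of the averaged singularities uniformly in $\varepsilon$ (§5), an auxiliary family of solutions passing between two singularities (§6), and the reduction of the determinant to one almost conserved quantity (§7).

## §2. The clock–rotator–pendulum system.

With $(I,\varphi),(A,\alpha),(B,\lambda)$ canonical pairs, let

$$H=\omega A+\frac\delta2A^2+\Omega B+\frac{I^2}2+V,\qquad V=\cos\varphi-1+\varepsilon f(\varphi,\alpha,\lambda).\tag{2.1}$$

Here $f$ is a real even trigonometric polynomial of degree $N\ge1$ in $\varphi$. We write $f=\sum f_n(\alpha,\lambda)e^{in\varphi}$ and $V=\sum V_ne^{in\varphi}$.

For a function $g$ of $\lambda$, $[g]_k$ is its $k$-th Fourier coefficient, $\bar g=[g]_0$, $\tilde g=g-\bar g$, and $\partial_\lambda^{-1}\tilde g$ is the primitive with zero mean. A star denotes complex conjugation. Put

$$m=2N-2,\qquad \nu=\min(1,|\varepsilon|\Omega^m),\qquad \ell=|\varepsilon|^{1/m}\quad(\ell=1\text{ if }N=1).$$

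All limits are taken along a sequence of parameters with $\Omega\to\infty$ and

$$0<|\varepsilon|\le\varepsilon_0,\quad 0<\omega\le2,\quad\omega\to\omega_0,\quad 0\le\delta\le4\omega^2,\quad\delta\nu\log\Omega\to0,\tag{2.2}$$

$$|k_1\omega+k_2\Omega|\ge\Omega^{-\gamma}|k|^{-\gamma},\qquad 0\ne k\in\mathbb Z^2.\tag{2.3}$$

The number $\gamma$ is fixed, and $\varepsilon_0$ is small depending only on $f$ and $\omega_0$. Constants $C$ and symbols $O(\cdot)$ are uniform along the sequence, and all statements are meant for $\Omega$ large.

Set $b_k=[f_N]_k(i\pi\omega_0/2)$. These numbers are real because $f$ is real and even. We distinguish two cases.

* *Case I:* $N\ge2$ and $\varepsilon\Omega^m$ is bounded. We set $\kappa=1$.
* *Case II:* either $N=1$, or $N\ge2$, $\varepsilon\Omega^m\to\pm\infty$ and $b_0\neq0$. We set $\kappa=N$.

*Remarks:* (1) The models of [GGM1] have $\Omega=\eta^{-1/2}$ and $\varepsilon=\mu\eta^c$, with $\delta=0$ (isochronous) or $\delta=\eta^{2a}$ (anisochronous). If the torus has average action $A_0$, translating $A$ gives (2.1) with $\omega=\eta^a+\delta A_0$. Condition (2.3) is their diophantine condition. The numbers 2 and 4 in (2.2) can be replaced by any constants.

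(2) For these models the last condition in (2.2) fails only if $\delta=1$ and $c\le N-1$. This is the exception mentioned in §1.

(3) Condition (2.3) serves only to construct the torus. It can be dropped if $f$ and $\partial_\varphi f$ vanish at $\varphi=0$, since the torus is then unperturbed.

## §3. Whiskers and intersection matrix.

The free separatrix is $\varphi^0(t)=4\arctan e^{-t}$. It satisfies

$$e^{i\varphi^0(i\pi/2+\tau)}=\coth^2(\tau/2).\tag{3.1}$$

Melnikov's potential is

$$\mathcal M(\alpha,\lambda)=\int_{\mathbb R}\big[f(\varphi^0(t),\alpha+\omega t,\lambda+\Omega t)-f(0,\alpha+\omega t,\lambda+\Omega t)\big]dt.$$

Its derivative $\partial_\alpha^2\mathcal M(0,0)$ tends to

$$\mathcal M_0=\int_{\mathbb R}\big[\partial_\alpha^2\bar f(\varphi^0(t),\omega_0t)-\partial_\alpha^2\bar f(0,\omega_0t)\big]dt.$$

Given a constant $\bar A$, put $\bar\omega=\omega+\delta\bar A$. Call $u$ the time and write $\alpha=\bar\omega u+\delta y$, $A=\bar A+\dot y$. With $q=(\varphi,y)$ the equations of motion become

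$$\dot q=p,\qquad\dot p=F(q,u,\lambda)=-(\partial_\varphi V,\partial_\alpha V)(\varphi,\bar\omega u+\delta y,\lambda).\tag{3.2}$$

A *sheet* is an analytic function $(q,p)(u,\lambda)$, $2\pi$-periodic in $\lambda$, that solves (3.2) with the dot replaced by $\mathcal D=\partial_u+\Omega\partial_\lambda$. Its restrictions to the lines $(u+t,\lambda+\Omega t)$ are motions. Let

$$\mathcal U=\{\tfrac12<\operatorname{Re}u<3,\ |\operatorname{Im}u|<3\}\cup\{|\operatorname{Re}u|<3,\ |\operatorname{Im}u|<1\}.$$

**Theorem 1:** *The unperturbed torus with rotation vector $(\omega,\Omega)$ persists, and it has lagrangian whiskers $W^+$ (stable) and $W^-$ (unstable) with the following properties.*

*(1) Over a fixed complex neighbourhood of $\{\varphi=\pi,\ \alpha=0,\ \lambda\in\mathbb R\}$ they are graphs $(I^\pm,A^\pm,B^\pm)$, with $I^\pm=-2\sin\frac\varphi2+O(\varepsilon)$ and $\omega A^\pm=O(\varepsilon)$. On $\varphi=\pi$ one has $A^+-A^-=\varepsilon\partial_\alpha\mathcal M+O(\varepsilon^2)$.*

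*(2) They meet over $(\pi,0,0)$, where $A=A_h$, say. The homoclinic motion has $\varphi=\varphi^0(t)+O(\varepsilon)$ and $I,\dot\alpha=O(1)$ for all real $t$.*

*(3) If $\bar A=A_h+O(\varepsilon)$ is real, $W^\pm$ contains a sheet defined for $u\in\pm\mathcal U$, $|\operatorname{Im}\lambda|<2$. It is real for real arguments and lies within $O(\varepsilon)$ of $Z^0(u)=(\varphi^0,0,\dot\varphi^0,0)$. At $(0,0)$ it passes through the homoclinic point, with $y=0$.*

The proof, in Appendix A1, uses standard methods. What matters here is that $\varepsilon_0$ does not depend on $\Omega$.

As in [GGM1], the *intersection matrix* is

$$D=\partial_{(\alpha,\lambda)}(A^+-A^-,\,B^+-B^-)\quad\text{at }(\pi,0,0).$$

Its first order is $D^{(1)}=\varepsilon\,\mathrm{Hess}\,\mathcal M(0,0)$. The slow entry is not exponentially small: by theorem 1,

$$D_{11}=\varepsilon\,(\mathcal M_0+O(\varepsilon)+o(1)).\tag{3.3}$$

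From now on we fix

$$\bar A=A_h+\varepsilon\Omega^{-1}\partial_\lambda^{-1}\partial_\alpha\tilde f(\pi,0,0).\tag{3.4}$$

Then $\bar\omega=\omega+O(\varepsilon\sqrt\delta)\to\omega_0$, and $\bar\omega=\omega$ in the isochronous case.

## §4. The averaged separatrix and the splitting formula.

The averaged equation $\ddot q=\bar F(q,u)$ conserves

$$E=\tfrac12p_1^2+\bar\omega p_2+\tfrac\delta2p_2^2+\bar V(\varphi,\bar\omega u+\delta y).\tag{4.1}$$

The *averaged separatrix* $\bar q=(\bar\varphi,\bar y)$ is its real solution with

$$\bar q(0)=(\pi,0),\qquad\dot{\bar y}(0)=0,\qquad\sup_{t\in\mathbb R}|\bar\varphi-\varphi^0|=O(\varepsilon).$$

We write $\bar Z=(\bar q,\dot{\bar q})$ and $\bar\alpha=\bar\omega u+\delta\bar y$, and call $\bar E$ its energy.

To construct it, put $\xi=\varphi-\varphi^0$ on $t\ge0$. The equations are

$$\ddot\xi-\xi\cos\varphi^0=O(\xi^2)-\varepsilon\partial_\varphi\bar f,\qquad\ddot y=-\varepsilon\partial_\alpha\bar f.$$

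The first operator has the homogeneous solutions $1/\cosh t$ and $\sinh t+t/\cosh t$. So its Dirichlet Green function is $O(e^{-|t-t'|})$, together with its derivatives. Use it to solve for $\xi$, and integrate the second equation from $0$. The resulting map preserves $\{|\xi|\le C|\varepsilon|\}$ and contracts for the norm $\sup e^{-t/2}(|\xi|+|y|)$. Parity extends the fixed point to $t<0$.

The contraction also gives a stability property.

(S) *Suppose a real curve, with $\xi=O(\varepsilon)$ and $p_1$ bounded, solves the first order averaged system on $t\ge0$ up to an error $\varsigma e^{t/2}$, and the three initial conditions up to $\varsigma$. Then its initial point is $\bar Z(0)+O(\varsigma)$.*

The splitting is governed by one or two *singular points* $t_j=x_j+i\rho$. In case I there is one, $t_1=i\pi/2$, by definition. In case II they are as follows.

**Proposition 1:** *In case II there is a set of one or two points $t_j=x_j+i\rho$, symmetric about the imaginary axis, with the following properties. The function $\bar q$ is analytic at the points of $\{|\operatorname{Re}u|\le1,\ |\operatorname{Im}u|\le\rho\}$ at distance at least $\Omega^{-2}$ from the $t_j,t_j^*$. There $iN(u-t_j)\dot{\bar\varphi}\to-2$ when $u-t_j=o(\ell)$.*

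*(1) If $N=1$ there is one point. As $\varepsilon\to0$,*

$$\rho=\tfrac\pi2+\rho_1\varepsilon+o(\varepsilon)+O(\Omega^{-3}),$$

*where $\rho_1$ is a nonzero linear functional of $\bar f$. If $\omega_0=0$, then for all $|\varepsilon|\le\varepsilon_0$*

$$\rho=\frac{\pi}{2\sqrt{1+2b_0\varepsilon}}+O(|\varepsilon|\omega+\Omega^{-3}).\tag{4.2}$$

*(2) If $N\ge2$, then as $\varepsilon\to0$ the numbers $(t_j-i\pi/2)/\ell$ tend to the roots $\zeta_j$ with least imaginary part of*

$$\zeta^m=C_m^m\,g,\qquad g=2^{2N-1}b_0\operatorname{sign}\varepsilon,\qquad C_m=\frac{\Gamma(1-\frac1m)\,\Gamma(\frac12+\frac1m)}{\sqrt\pi}.\tag{4.3}$$

*There is one point if $(-1)^{N-1}b_0\varepsilon>0$, and there are two otherwise.*

If $\delta=0$, the $t_j$ lie within $O(\Omega^{-3})$ of true singularities of $\bar\varphi$, which may be used in their place.

Near $t_j$ the motion is described by an *inner equation*. Let $n\ge1$, and let $P(\lambda)$ be a complex trigonometric polynomial of bounded degree, with $\bar P=0$ if $n=1$. With $\mathcal D_0=\partial_z+\partial_\lambda$, the equation and its averaged energy are

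$$\mathcal D_0^2\Psi=e^\Psi+nP(\lambda)e^{n\Psi},\qquad\mathcal E=e^\Psi+\bar Pe^{n\Psi}-\tfrac12(\mathcal D_0\Psi)^2.\tag{4.4}$$

**Proposition 2:** *For $P$ in a bounded set and $R$ large, (4.4) has solutions $\Psi^\pm=\log(2/z^2)+O(\|P\||z|^{-2})$ on $\pm\operatorname{Re}z>-1$, $\operatorname{Im}z\le-R$, $|\operatorname{Im}\lambda|\le1$. On each half line $(z+t,\lambda+t)$, $\pm t\ge0$, no other solution is $\log(2/z^2)+O(|z|^{-2})$. There is an entire function $\Theta_n$ of the coefficients of $P$, with real Taylor coefficients, such that for $s\ge R$*

$$e^s[\mathcal E^+-\mathcal E^-]_1(-is)=-2\pi i\,\Theta_n(P)+O(\|P\|^2s^{-1/2}),\tag{4.5}$$

$$\Theta_n(P)=\frac{(-2)^n}{(2n-1)!}[P]_1+O(\|P\|^2).\tag{4.6}$$

*For $n\ge2$ the quadratic part of $\Theta_n$ is not zero.*

Proposition 1 is proved in §5 and proposition 2 in Appendix A2. Put $\alpha_j=\omega_0t_j$ and

$$P_j(\lambda)=2^N\varepsilon\Omega^mf_N(\alpha_j,\lambda)\ \text{ in case I},\qquad P_j(\lambda)=\frac{\tilde V_N(\alpha_j,\lambda)}{\bar V_N(\alpha_j)}\ \text{ in case II}.$$

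In both cases $P_j=O(\nu)$.

**Theorem 2** *("Splitting formula"): Assume (2.2) and (2.3). In cases I and II,*

$$\det D=-\frac{4\pi}{\kappa^2}\,\Omega\,e^{-\Omega\rho}\Big(D_{11}\sum_j\operatorname{Re}\big(\Theta_{N/\kappa}(P_j)\,e^{i\Omega x_j}\big)+o(\varepsilon\nu)\Big).\tag{4.7}$$

Below, "generic" means: for an open dense set of full measure of polynomials $f$ of given degrees.

**Theorem 3** *("Sharp large angles theorem"): Assume also that $\Omega=\eta^{-1/2}$, $\varepsilon=\mu\eta^c$ and $\mathcal M_0b_1\ne0$. Let $c_N=\max(\frac12,N-1)$.*

*(1) If $c>c_N$, Melnikov's formula holds:*

$$\det D\sim\det D^{(1)}\sim-4\pi\frac{(-4)^N}{(2N-1)!}\,\mathcal M_0b_1\,\varepsilon^2\,\Omega^{2N-1}e^{-\pi\Omega/2}.\tag{4.8}$$

*(2) If $c=c_N$, the ratio $\det D/\det D^{(1)}$ tends to an entire function of $\mu$. For generic $f$ this function is not constant.*

*(3) If $0\le c<c_N$ and $f$ is generic, then $|D_{11}\Theta_1(P_j)|\asymp|\varepsilon|\nu$. So the remainder in (4.7) is negligible against the amplitude of the main term. For at least one sign of $\mu$, $|\det D/\det D^{(1)}|\to\infty$.*

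*Remarks:* (1) Item (1) contains the large angles theorem of [GGM1], for both models and all $a\ge0$.

(2) With two singular points the sum in (4.7) equals $2|\Theta|\cos(\Omega x_1+\arg\Theta)$, where $\Theta=\Theta_1(P_1)$.

(3) In the example of §1 one has $N=1$, $\omega_0=0$, $b_0=b_1=\frac12$ and $\mathcal M_0=4$. Then (3.3), (4.2), (4.6) and (4.7) give (1.1).

## §5. Singularities of the averaged separatrix.

At distance $d$ from a singular point we give $Y=(\xi,\dot\xi)\in\mathbb C^2\times\mathbb C^2$ the norm $|Y|_u=|\xi|+d|\dot\xi|$. We write $d'$ for the value of $d$ at $u'$.

**Lemma 1:** *Let $d=|u-t|$ be monotone on a straight segment. Suppose that there*

$$(u-t)^2Q(u)=\begin{pmatrix}2&0\\\beta(u)&0\end{pmatrix}+Q_1+Q_2,\qquad|\beta|\le C_0,\quad\int|Q_1|\frac{|du|}d\le C_0,\quad|Q_2|\le\varsigma,$$

*where $\varsigma>0$ is a small number depending on $C_0$. Write $\ddot\xi=Q\xi$ as $\dot Y=LY$.*

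*(1) The propagator $U(u,u')$ from $u'$ to $u$ satisfies*

$$|U|\le C(d'/d)^{3/2}\ \text{ if }d\le d',\qquad|U|\le C(d/d')^{5/2}\ \text{ if }d\ge d'.\tag{5.1}$$

*(2) Let $k\ge2$ and $r>0$, and let $|\mathcal N|_u\le C_0d^{-1}(|Y|_u^2+(r/d)^k)$ for $|Y|_u\le1$. Follow a solution of $\dot Y=LY+\mathcal N$ in the direction of decreasing $d$, starting with $|Y|_u\le C_0(r/d)^k$. Then $|Y|_u\le C(r/d)^k$ as long as $d\ge Kr$, for a constant $K$.*

*Proof.* Use $\log(u-t)$ as time, and the coordinates

$$\big(\xi_1,\ (u-t)\dot\xi_1,\ \varsigma^{1/2}\xi_2,\ \varsigma^{1/2}(u-t)\dot\xi_2\big).$$

The matrix of the system is a constant one with eigenvalues $-1,2,0,1$, plus terms $O((1+C_0)\varsigma^{1/2})$ and $O(\varsigma^{-1/2}|Q_1|)$. On the segment $\int|du|/d\le|\log(d/d')|+\pi$. Gronwall's inequality gives (1).

If $u'$ precedes $u$, then $d'^2\ge d^2+|u-u'|^2$. Hence

$$\int(d'/d)^{3/2}(r/d')^k\,\frac{|du'|}{d'}\le C(r/d)^k.\tag{5.2}$$

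Variation of constants and a continuity argument give (2). The quadratic term is absorbed because $|Y|_u\le CK^{-k}$. ∎

Now let $d(u)$ be the distance to the nearest of the points $t_j,t_j^*$, and put

$$\mathcal S_R=\{|\operatorname{Re}u|\le1,\ |\operatorname{Im}u|\le\rho-R/\Omega\}.$$

We prove proposition 1 together with three estimates. They hold in cases I and II on the upper half of $\mathcal S_R$, for $R$ large, with $t_j$ the nearest point and constants independent of $R$. The lower half follows by conjugation. The first two are

$$|\bar\alpha|,\,|e^{-i\bar\varphi}|\le C,\quad|e^{i\bar\varphi}|\le\frac C{d^2},\quad|\varepsilon e^{iN\bar\varphi}|\le\frac{C\nu}{d^2},\quad|\dot{\bar\varphi}|\le\frac Cd,\quad|\dot{\bar y}|\le\frac{C\nu}d,\tag{5.3}$$

$$|(u-t_j)^2\partial_\varphi^2\bar V+2|\le Cd+C\min\big((d/\ell)^{1/N},\ell/d\big)+o(1).\tag{5.4}$$

For the third, define the *inner variables*

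$$z=\Omega(u-t_j),\qquad e^\Psi=\kappa^2\Omega^{-2}\bar V_\kappa(\alpha_j)e^{i\kappa\varphi}.\tag{5.5}$$

Then on the averaged separatrix, uniformly for bounded $z$,

$$\bar\alpha=\alpha_j+o(1),\qquad\Psi=\log(2/z^2)+O(|z|^{-2})+o(1).\tag{5.6}$$

The claims on $\bar\alpha$ follow from the bound on $\dot{\bar y}$, which gives $\delta\bar y=O(\delta\nu\log\Omega)$.

*(A) The outer region.* Put $\tau=u-i\pi/2$. Along paths of bounded length that keep a fixed distance from the poles, $\bar Z=Z^0+O(\varepsilon)$.

For $N\ge2$ apply lemma 1 to $\bar Z-Z^0$ along rays towards $i\pi/2$. Here $Q=\mathrm{diag}(\cos\varphi^0,0)$, and the perturbing force is $O(\varepsilon\tau^{-2N})$ by (3.1). With $d=|\tau|$ we get

$$|\bar Z-Z^0|_u\le C(\ell/|\tau|)^m\qquad\text{for }K\ell\le|\tau|\le1,\ \ |\arg(i\tau)|\le\tfrac{3\pi}4.\tag{5.7}$$

In case I, $\ell\Omega$ is bounded, so this proves (5.3), (5.4) and (5.6). In case II it gives (5.3) and (5.4) for $|\tau|\ge K\ell$, with $K$ large, once we know that $t_j=i\pi/2+O(\ell)$.

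*(B) The polygon.* Let $N\ge2$ in case II, so that $\nu=1$ and $\delta\to0$. Put $\tau=\ell\zeta$ and $e^{i\bar\varphi}=2\ell^{-2}e^X$. While $\zeta$, $X$ and $\bar y$ are bounded, the equations read

$$X''=e^X+2^{1-N}Ng\,e^{NX}+O(\ell)+o(1),\qquad\bar y''=O(1).$$

Let $\varepsilon\to0$. By (5.7), every limit of $X$ is $\log(2/\zeta^2)+O(|\zeta|^{-m})$ at infinity, and so has zero energy. Writing $e^X=2/\sigma^2$, we get $\sigma'^2=1+g\sigma^{-m}$ and $\sigma-\zeta\to0$. The limit is therefore unique, and it is given by

$$\zeta=\sigma+\int_\sigma^\infty\big[1-(1+gs^{-m})^{-1/2}\big]ds.\tag{5.8}$$

Rescaling $\sigma$ and $\zeta$ by $g^{1/m}$ reduces this to $g=1$. Then $\zeta(0)=C_m$, by a beta integral. With $w=\sigma^m$,

$$d\zeta=\tfrac1m\,w^{\frac1m-\frac12}(1+w)^{-\frac12}\,dw.$$

This is a Schwarz–Christoffel map of the upper half plane. Its image is the part of the sector $0<\arg\zeta<\pi/m$ beyond the perpendicular dropped from $C_m$ to the other side.

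By reflection, $\sigma(\zeta)$ is analytic and nonzero outside the regular polygon with vertices (4.3), which is a segment if $m=2$. It continues across each open side, where $\sigma\ne0$ and $\sigma'$ have finite limits. At a vertex it has a convergent Puiseux series starting with a nonzero multiple of $(\zeta-\zeta_j)^{1/N}$.

Hence, for $r_1$ small, the limit solution continues from below to the compact set

$$|\zeta|\le2K,\qquad\operatorname{Im}\zeta\le\operatorname{Im}\zeta_j+r_1/4,\qquad|\zeta-\zeta_j|\ge r_1/2\ \text{ for each }j.$$

Fix $r_1$, then take $\varepsilon_0$ small and $\Omega$ large. By continuous dependence, $(X,X')$ is as close as we wish to the limit on this set, and $\bar y,\bar y'$ are bounded. So (5.3) and (5.4) hold there.

*(C) The approach to a singular point.* In case II start from $u_1=i\pi/2+\ell(\zeta_j-ir_1)$, with $\zeta_j=0$ if $N=1$. Continue the solution along the curve $u(h)$ on which

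$$\bar\varphi=\bar\varphi(u_1)-ih,\qquad0\le h\le6\log\Omega.$$

Thus $du/dh=-i/\dot{\bar\varphi}$. Put $G=\bar V_N(\bar\alpha)e^{iN\bar\varphi}$ and $r=\ell r_1e^{-Nh/2}$. Conservation of (4.1) gives

$$\dot{\bar\varphi}^2=-2G(1+\varrho),\qquad\varrho=\big(\bar V-G+\bar\omega\dot{\bar y}+\tfrac\delta2\dot{\bar y}^2-\bar E\big)/G.$$

Suppose that, up to some $h$, $|\varrho|\le\frac12$ and $\bar V_N(\bar\alpha)$ has changed by at most half its initial modulus. Then $|G|\asymp r^{-2}$ and $|du/dh|\asymp r$. Also $|e^{i\bar\varphi}|\asymp\ell^{-2}(\ell/r)^{2/N}$, whence $|\bar V-G|\le C(r/\ell)^{1/N}|G|$. Since $\ddot{\bar y}=O(\nu G)$, we find successively

$$|\dot{\bar y}|\le C'\nu/r,\qquad|d\bar\alpha/dh|\le Cr+C'\delta\nu,\qquad|\varrho|\le C(r/\ell)^{1/N}+C'(\nu r+\delta\nu).$$

Only $C'$ depends on $r_1$, and $\nu\ell$ is small with $\varepsilon_0$. So for $r_1$ small, then $\varepsilon_0$ small, and by $\delta\nu\log\Omega\to0$, both suppositions hold strictly on the whole curve. Moreover $\varrho$ and the remaining variation of $\bar\alpha$ are $O(\vartheta)$, where $\vartheta=(r/\ell)^{1/N}+o(1)$.

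Define $t_j=u(6\log\Omega)$. For $h'\ge h$ the ratio of the values of $\dot{\bar\varphi}$ at $h'$ and $h$ is $e^{N(h'-h)/2}(1+O(\vartheta))$. Integrating $du/dh$ gives, for $h\le5\log\Omega$,

$$iN(u-t_j)\dot{\bar\varphi}=-2+O(\vartheta),\qquad N^2(u-t_j)^2G=2+O(\vartheta).\tag{5.9}$$

In particular the curve approaches $t_j$ almost vertically from below. Comparing (5.9) at $h=0$ with the limit solution, or with (3.1) if $N=1$, gives $|t_j-i\pi/2-\ell\zeta_j|\le\ell r_1/10$. The same comparison at arbitrarily large fixed $h$ gives the limit in proposition 1(2).

To leave the curve, fix $h$ and rescale $u-t_j$ to have modulus one. The equation for $iN\bar\varphi$, shifted by a constant, becomes $\Psi''=e^\Psi+O(\vartheta)$, while $\bar y''=O(\nu)$. By (5.9) the data are within $O(\vartheta)$ of those of the solution $\log(2/z^2)$.

Integration along the unit circle therefore extends (5.9), and the bound on $\dot{\bar y}$, to

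$$\Omega^{-2}\le|u-t_j|\le\tfrac34\ell r_1,\qquad\operatorname{Im}u\le\operatorname{Im}t_j.$$

This gives (5.3), (5.4) and (5.6) in the remaining part of $\mathcal S_R$.

The construction commutes with the symmetry $u\mapsto-u^*$, so the set of the $t_j$ is symmetric. If $\delta=0$, the curve continues to $h=\infty$ with extra length $O(\Omega^{-3})$ and ends at a true singularity.

*(D) The height $\rho$ for $N=1$.* By symmetry $\bar\varphi=\pi-ih$ on the imaginary axis, with $h$ real. Conservation of energy gives

$$\rho=\int_0^{6\log\Omega}\frac{dh}{2\cosh\frac h2\,\sqrt{1+\varepsilon\,\Xi}}+O(\Omega^{-3}),\qquad\varepsilon\,\Xi=\frac{\bar E-\varepsilon\bar f-\bar\omega\dot{\bar y}-\frac\delta2\dot{\bar y}^2}{1+\cosh h}.$$

By (5.3), $\Xi$ is bounded. As $\varepsilon\to0$ it converges pointwise to its first order value, which is linear in $\bar f$. Dominated convergence gives the expansion of $\rho$. For $\bar f=\cos\varphi$ one has $\Xi=1$ and $\rho_1=-\pi/4$, so the functional $\rho_1$ is not zero.

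Let $\omega_0=0$. Then $\bar f(\varphi,0)=\text{const}+2b_0\cos\varphi$. Comparing $\bar\varphi$ with the separatrix of the potential $\bar V(\varphi,0)$, by (S), gives $\bar E=\varepsilon\bar f(0,0)+O(\varepsilon\omega)$. Also $\bar\alpha=O(\omega(1+h))$. Hence $\Xi=2b_0+O(\omega(1+h))$, which gives (4.2). Proposition 1 is proved. ∎

## §6. Sheets near the singular points.

*(A) Removing the fast oscillation.* We work with $Z=(\hat q,\hat p)$ in the region

$$u\in\mathcal S_R,\qquad|Z-\bar Z(u)|_u\le1,\qquad|\operatorname{Im}\lambda|\le2.$$

By (5.3), $\bar F=O(d^{-2})$ and $\tilde F=O(\nu d^{-2})$ there, together with their derivatives in $q$ and $u$.

Put $F^{(i)}=\partial_\lambda^{-i}\tilde F(\hat q,u,\lambda)$ and $\nabla=\partial_u+\hat p\cdot\partial_{\hat q}$. Make the usual averaging substitution

$$q=\hat q+\Omega^{-2}F^{(2)},\qquad p=\hat p+\Omega^{-1}F^{(1)}-\Omega^{-2}\nabla F^{(2)}.\tag{6.1}$$

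It differs from the identity by $O(\nu/(\Omega d))$ in the norm $|\cdot|_u$. The equation $\dot q=p$ becomes

$$(1+\Omega^{-2}\partial_{\hat q}F^{(2)})(\dot{\hat q}-\hat p)=-2\Omega^{-2}\nabla F^{(2)}.$$

In $\dot p=F$ the terms $\tilde F$ cancel, and so do the terms $\pm\Omega^{-1}\nabla F^{(1)}$. What remains is $\dot{\hat p}=\bar F(\hat q,u)+O(\nu\Omega^{-2}d^{-4})$. So $Z$ obeys the averaged system plus an analytic remainder $\mathcal R$ with

$$|\mathcal R|_u\le C\nu\Omega^{-2}d^{-3}.\tag{6.2}$$

The same holds, with $d=1$ and $|\varepsilon|$ in place of $\nu$, wherever $\operatorname{Im}\varphi$, $\operatorname{Im}\alpha$, $I$ and $\dot\alpha$ are bounded.

For a sheet put $Y=Z-\bar Z$, and let $w_0=(\Omega d)^{-2}$. Then, for $|Y|_u\le\frac12$,

$$\mathcal DY=L(u)Y+\mathcal N,\qquad d\,|\mathcal N|_u\le C(|Y|_u^2+\nu w_0),\qquad d\,|\partial_Y\mathcal N|\le C(|Y|_u+\nu w_0).\tag{6.3}$$

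Here $L$ is the linearized averaged system, with $Q=\partial_q\bar F$. Lemma 1 applies to it, by (5.4) and because the second column of $Q$ is $O(\delta\nu d^{-2})$.

*(B) The two whiskers.* By theorem 1(2), the homoclinic motion in the variables $Z$ solves the averaged system up to $O(\varepsilon\Omega^{-2})$ for all $t\ge0$. By (3.4) it satisfies the three initial conditions to the same accuracy. So (S) shows that the value of $Y$ at the homoclinic point is $Y_h=O(\varepsilon\Omega^{-2})$.

The sheets of theorem 1 have $Y^\pm=O(\varepsilon)$ on $\pm\mathcal U$. We improve this by Cauchy estimates, shrinking the domain slightly at each step.

Equation (6.3) gives $\Omega\partial_\lambda Y^\pm=O(\varepsilon)$. Its $\lambda$-derivative then gives $\Omega\partial_\lambda^2Y^\pm=O(\varepsilon/\Omega)$. Hence $Y^\pm-[Y^\pm]_0=O(\varepsilon\Omega^{-2})$. The mean satisfies

$$\partial_u[Y^\pm]_0=O(|[Y^\pm]_0|+|\varepsilon|\Omega^{-2}),$$

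and it is $O(\varepsilon\Omega^{-2})$ at $u=0$. By Gronwall's inequality $Y^\pm=O(\varepsilon\Omega^{-2})$, in particular on $\operatorname{Re}u=\pm1$.

Now extend $Y^\pm$ by the flow along horizontal segments, from $\operatorname{Re}u=\pm1$ to the nearest line $\operatorname{Re}u=x_j$. Lemma 1(2), with $k=2$ and $r=\nu^{1/2}/\Omega$, gives

$$|Y|_u\le C\nu w_0\qquad\text{for }|\operatorname{Im}\lambda|\le1.\tag{6.4}$$

*(C) Fourier modes on a vertical segment.* Consider the segment $\operatorname{Re}u=x$ of $\mathcal S_R$, with $x=0$ or $x=x_j$. Let $u_k$ be its top for $k>0$, its bottom for $k<0$, and the point $x$ for $k=0$.

Put $U_k(u,u')=e^{-ik\Omega(u-u')}U(u,u')$. The equation $\mathcal DY=LY+\mathcal G$ is equivalent to

$$[Y]_k(u)=U_k(u,u_k)[Y]_k(u_k)+\int_{u_k}^uU_k(u,u')[\mathcal G]_k(u')\,du'.\tag{6.5}$$

On these paths the exponential has modulus $e^{-|k|\Omega|u-u'|}$. Let $w_1=(\Omega d)^{5/2}e^{-\Omega d}$. For $R$ large, and with $C$ independent of $R$,

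$$\int_{u_k}^u|U_k(u,u')|\,w_0(u')\frac{|du'|}{d'}\le Cw_0(u),\qquad|U_k(u,u')|\,w_1(u')\le Cw_1(u).\tag{6.6}$$

For $k=0$ the first bound is (5.2). For $k\ne0$, the norm $|U|$ and the ratios of $d$ and $d'$ are at most $\exp(C\int|du|/d)\le e^{C\Omega|u-u'|/R}$, which the exponential absorbs.

For the second bound, split the path at the real axis. Towards the axis $k\ne0$, and by (5.1)

$$|U_k|\,w_1(u')\le Ce^{-\Omega(d-d')}(d/d')^{5/2}w_1(u')=Cw_1(u).$$

Away from the axis use (5.1) and the fact that $d^{3/2}w_1$ is a decreasing function of $d$ for $\Omega d\ge4$.

*(D) A sheet between two singular points.* If $x_1<0<x_2$, the domains of $Y^-$ and $Y^+$ leave a gap. We fill it with a third sheet through the homoclinic point.

On the imaginary axis solve (6.5) with $\mathcal G=\mathcal N(Y)$ and the conditions

$$[Y]_k(u_k)=0\ \ (k\ne0),\qquad[Y]_0(0)=Y_h-\sum_{k\ne0}[Y]_k(0).$$

Use the norm $\|Y\|=\sum_ke^{|k|}\sup_u|[Y]_k|_u/w_0$. Without the weight this is an algebra norm, and $w_0\le R^{-2}$. Expand $\mathcal N$ in powers of $Y$ and in Fourier series. On a ball $\|Y\|\le C_1\nu$, with $R$ large, this gives

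$$\|d\,\mathcal N(Y)\|\le C(\nu+R^{-2}\|Y\|^2),$$

and a Lipschitz constant $O(R^{-2})$.

By (6.6) and $|U(u,0)|\le C\Omega^2w_0$, the equations define a contraction of such a ball. Here the nonzero modes are computed first and then inserted in the condition on $[Y]_0(0)$. The fixed point satisfies (6.4) and $Y(0,0)=Y_h$. By uniqueness it commutes with conjugation.

Extend it by the horizontal flow to $x_1\le\operatorname{Re}u\le x_2$. Lemma 1(2) preserves (6.4). The extension is analytic in $u$, because its antiholomorphic derivative vanishes on the imaginary axis and solves a homogeneous linear equation along the flow.

*(E) Adjacent sheets are exponentially close.* Under each $t_j$ we now have two sheets, one coming from the right and one from the left. Let $\Delta$ be the first minus the second, on the segment $\operatorname{Re}u=x_j$. By (6.3) and (6.4),

$$\mathcal D\Delta=L\Delta+\mathcal P\Delta,\qquad|\mathcal P|\le C\nu\Omega^{-2}d^{-3}\ \text{ for }|\operatorname{Im}\lambda|\le1.$$

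The integral of this bound over the segment is $O(R^{-2})$. Put

$$\|\Delta\|_1=\sum_ke^{|k|/2}\sup_u|[\Delta]_k|_u/w_1,$$

which is finite. By (6.4), (6.5) and (6.6), the modes $k\ne0$ contribute at most $C_R\nu+CR^{-2}\|\Delta\|_1$ to it.

Both sheets contain the real homoclinic motion, so $\Delta(x_j,\Omega x_j)=0$. Therefore $|[\Delta]_0(x_j)|\le\sum_{k\ne0}|[\Delta]_k(x_j)|$, and (6.5) gives the same bound for the mode $k=0$. We now fix $R$ large and conclude that

$$\|\Delta\|_1\le C\nu.\tag{6.7}$$

## §7. Computation of the determinant.

The bound (6.7) loses a factor $\Omega^{1/2}$ on the real axis. We recover the exact size for the one quantity that matters, the averaged energy.

*(A) Transport of the energy.* Let $J$ be the difference of the values of $E(Z,u)$ on the two sheets under $t_j$. On a sheet $\mathcal DE=\partial_ZE\cdot\mathcal R$. This function and its $Z$-derivative are $O(\nu\Omega^{-2}d^{-5})$, by (6.2). So (6.7) gives

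$$|[J]_k|\le Ce^{-|k|/2}\nu d^{-2}w_1,\qquad|(\partial_u+ik\Omega)[J]_k|\le Ce^{-|k|/2}\nu^2\Omega^{-2}d^{-5}w_1.$$

For $k\ge2$ integrate from $x_j+i\rho/2$ to $x_j$. This gives

$$[J]_k(x_j)=O(e^{-k/2}\nu\Omega^{1/2}e^{-\Omega\rho}).\tag{7.1}$$

For $k=1$ integrate from $t_j-is/\Omega$, with $s\ge R$ fixed. The quantity $e^{\Omega d}[J]_1$ changes by $O(\nu^2\Omega^2s^{-3/2})$.

Let $\hat J$ be the difference of $E$ evaluated in the original variables $(q,p)$. The substitution (6.1) changes $E$ by an analytic function of size $O(\nu\Omega^{-1}d^{-3})$. Using (6.7) once more,

$$e^{\Omega\rho}[J]_1(x_j)=e^s[\hat J]_1(t_j-is/\Omega)+O(\nu^2\Omega^2s^{-1/2}).\tag{7.2}$$

*(B) Matching with the inner equation.* Put $n=N/\kappa$. It suffices to argue along subsequences on which $\nu$ converges and $P_j/\nu\to\hat P$. Let $P=\lim P_j$.

Write the right sheet in the variables (5.5), along the line $(z,\lambda)=(t-is,\lambda_0+t)$, $t\ge0$. By (5.6), (6.1) and (6.4), for bounded $t$ we have

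$$\Psi=\log(2/z^2)+O(|z|^{-2})+o(1),\qquad\alpha=\alpha_j+o(1),$$

and $d\Psi/dt$ is bounded. Moreover

$$\kappa^2\Omega^{-2}V\to e^\Psi+Pe^{n\Psi},\qquad\kappa^2\Omega^{-2}\nu^{-1}\tilde V\to(\hat P-[\hat P]_0)e^{n\Psi},$$

with their derivatives in $\Psi$. Indeed $e^{i\varphi}\to\infty$, which removes the lower harmonics of $f$. In case II with $N\ge2$, the term $\Omega^{-2}\cos\varphi=O((\ell\Omega)^{2/N-2})$ disappears as well.

So every limit of $\Psi$ solves (4.4). By the uniqueness in proposition 2 it is $\Psi^+$. In the same way the left sheet tends to $\Psi^-$.

In the original variables

$$\mathcal DE=-I\,\partial_\varphi\tilde V-\dot\alpha\,\partial_\alpha\tilde V=O(\nu d^{-3}).$$

For bounded $z$ the second term is $o(\nu\Omega^3)$, since $\dot\alpha=O(1+\delta\nu\Omega)$. At the far end of the horizontal segment $\Omega d\to\infty$, so there $E-\bar E=O(\nu\Omega^{-1}d^{-3})=o(\nu\Omega^2)$. Dominated convergence, with bound $C|z|^{-3}$, gives at $z=-is$

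$$\frac{\kappa^2}{\nu\Omega^2}(E-\bar E)\to\int_0^{\pm\infty}(\hat P-[\hat P]_0)(\lambda_0+t)\,\frac d{dt}e^{n\Psi^\pm}\,dt.$$

By (A2.1) the right side is also the limit of $\mathcal E^\pm/\nu$, computed with $P_j$. Insert this in (7.2) and use (4.5). Letting first $\Omega\to\infty$ and then $s\to\infty$, we obtain

$$[J]_1(x_j)=-2\pi i\,\kappa^{-2}\Omega^2e^{-\Omega\rho}\big(\Theta_n(P_j)+o(\nu)\big).\tag{7.3}$$

*(C) Return to the homoclinic point.* Put $\mathcal K=\nu\Omega^2e^{-\Omega\rho}$. Since $J$ is real for real arguments, (6.7), (7.1) and (7.3) give at $(x_j,\Omega x_j)$

$$\partial_\lambda\Delta=O(\Omega^{1/2}\mathcal K),\qquad\partial_\lambda J=4\pi\kappa^{-2}\Omega^2\operatorname{Re}\big(\Theta_n(P_j)e^{i\Omega t_j}\big)+o(\mathcal K).$$

Along the real homoclinic motion $\partial_\lambda\Delta$ solves the variational equation, which has bounded coefficients. The time derivative of $\partial_\lambda J$ is $O(\Omega^{-2}|\partial_\lambda\Delta|)$. So both estimates hold at $(0,0)$ too.

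Sum over $j$, so that the middle sheet cancels. Undoing (6.1) changes vectors by a relative amount $O(1/\Omega)$. For $v=\partial_\lambda\big((q,p)^+-(q,p)^-\big)(0,0)$ we find

$$v=O(\Omega^{1/2}\mathcal K),\qquad\partial E\cdot v=4\pi\kappa^{-2}\Omega^2\sum_j\operatorname{Re}\big(\Theta_n(P_j)e^{i\Omega t_j}\big)+o(\mathcal K).\tag{7.4}$$

*(D) The determinant.* Up to a constant, $E=H-\Omega B-\tilde V$. Let $E^\pm(\varphi,\alpha,\lambda)$ be its restriction to $W^\pm$. Then $B^+-B^-=-(E^+-E^-)/\Omega$.

By theorem 1(1), $E^\pm=O(\varepsilon)$, so the derivatives of $B^\pm$ are $O(\varepsilon/\Omega)$. Since the whiskers are lagrangian,

$$\partial_\lambda I^\pm=\partial_\varphi B^\pm,\qquad\partial_\lambda A^\pm=\partial_\alpha B^\pm.$$

It follows that $\partial_\lambda E^\pm=O(\varepsilon/\Omega)$. It also follows that the $\lambda$-means of $B^\pm$, hence of $E^\pm$, are constant. So all first derivatives of $E^\pm$ are $O(\varepsilon/\Omega)$, and

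$$D_{21}=O(\varepsilon\Omega^{-2}).$$

We shall also use $\partial_\varphi A^\pm=\partial_\alpha I^\pm=O(\varepsilon)$ and $\delta\,\partial_\alpha A^\pm=O(\varepsilon)$.

Let $\chi^\pm=\partial_\lambda(\varphi,\alpha,\lambda)$ on the two whisker sheets at $(0,0)$. Then $\chi^+-\chi^-=(v_\varphi,\delta v_y,0)$, and

$$\mathfrak a:=\partial(A^+-A^-)\cdot\chi^-=v_{p_2}-\partial A^+\cdot(\chi^+-\chi^-)=O(|v|),$$

$$\mathfrak b:=\partial(B^+-B^-)\cdot\chi^-=-\Omega^{-1}\big(\partial E\cdot v-\partial E^+\cdot(\chi^+-\chi^-)\big)=-\Omega^{-1}\big(\partial E\cdot v+O(|v|/\Omega)\big).$$

These values do not change if we add to $\chi^-$ a multiple of the homoclinic velocity $(\dot\varphi,\dot\alpha,\Omega)$. By §6(B) the first component of $\chi^-$ is $O(\Omega^{-2})$. So we may replace $\chi^-$ by a vector $(0,\chi_1,\chi_2)$ with $\chi_2=1+O(1/\Omega)$.

Thus $D(\chi_1,\chi_2)^T=(\mathfrak a,\mathfrak b)^T$, and Cramer's rule gives

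$$\chi_2\det D=D_{11}\mathfrak b-D_{21}\mathfrak a=-\Omega^{-1}D_{11}\,\partial E\cdot v+O(\varepsilon\Omega^{-3/2}\mathcal K).$$

With (7.4) this is (4.7). Theorem 2 is proved. ∎

## §8. The threshold.

We deduce theorem 3. In the Fourier coefficients $[\mathcal M]_k$, $k\ge1$, move the integration to $\operatorname{Im}t=\pi$. By (3.1) the leading residue gives

$$[\mathcal M]_1(0)\sim2\pi\frac{(-4)^N}{(2N-1)!}\,b_1\Omega^{2N-1}e^{-\pi\Omega/2}.$$

The higher modes and $(\partial_\alpha\partial_\lambda\mathcal M)^2$ are exponentially smaller. This proves the second equivalence in (4.8), for every $c$.

*The range $c>c_N$.* Here $\nu\to0$, and there is one singular point, with $x_1=0$. Also $\Omega(\rho-\pi/2)\to0$: for $N\ge2$ by definition, and for $N=1$ because $\varepsilon\Omega\to0$. In both cases $\kappa=1$ and $[P_1]_1\sim2^N\varepsilon\Omega^mb_1$. Then (3.3), (4.6) and (4.7) give (4.8).

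*The value $c=c_N$.* If $N=1$ the only change is $\Omega(\rho-\pi/2)\to\rho_1\mu$. The ratio tends to $e^{-\rho_1\mu}$, and $\rho_1\ne0$ generically.

If $N\ge2$ then $P_1=\mu\,2^Nf_N(i\pi\omega_0/2,\cdot)$. The ratio tends to $\Theta_N(P_1)$ divided by its linear part. This is not constant when the quadratic part of $\Theta_N$ does not vanish at $f_N(i\pi\omega_0/2,\cdot)$, which is generic by proposition 2.

*The range $0\le c<c_N$.* We have $|D_{11}|\asymp|\varepsilon|$. If $N=1$, (4.6) gives $|\Theta_1(P_1)|\asymp|\varepsilon|$. The ratio is of order $e^{\Omega(\pi/2-\rho)}$, which diverges when $\rho_1\mu<0$.

If $N\ge2$, assume $b_0\ne0$ and $\Theta_1(\tilde f_N(i\pi\omega_0/2,\cdot)/b_0)\ne0$. This is generic because $\Theta_1$ is entire with nonzero linear part. For $\varepsilon_0$ small, continuity gives $|\Theta_1(P_j)|\asymp1$. If $(-1)^{N-1}b_0\mu>0$ there is one singular point, with $\pi/2-\rho\asymp\ell$. The ratio is then of order

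$$(\ell\Omega)^{-m}e^{\Omega(\pi/2-\rho)},$$

which diverges since $\ell\Omega\to\infty$. ∎

## §9. Other results. Comments.

*(A) Tangencies.* Take the isochronous model with $a>0$ and

$$f=(\cos2\varphi-1)(\cos\alpha+\beta\cos\lambda),$$

with $\beta\ne0$ small. Let $\mu>0$ be small and $0\le c<1$. By remark (3) of §2 all small $\eta$ are allowed. There are two singular points, $\mathcal M_0>0$, and $\Theta_1(\beta\cos\lambda)\ne0$.

The phase $\Omega x_2$ is continuous in $\eta$, by its construction in §5(C), and tends to infinity. So $\det D$ changes sign infinitely often and vanishes along a sequence $\eta\to0$. Below the threshold, therefore, there is in general no lower bound valid for all small $\eta$.

*(B) A check on the constants.* Let $N=2$ and $P=p_0+p_1e^{i\lambda}$. Translations of $\lambda$ show that $\Theta_2$ is linear in $p_1$. In (A2.2) one has $\sigma^2=z^2-k^2$ with $k^2=2p_0$, and residues give

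$$\Theta_2=2p_1\,\frac{\sin k-k\cos k}{k^3}.$$

As $k\to0$ this tends to the value in (4.6). For large real $k$ its leading term is $-(p_1/p_0)\cos k$. This is the sum of the two contributions $\frac14\Theta_1(p_1e^{i\lambda}/p_0)e^{\pm ik}$ of case II.

*(C) Heteroclinic chains.* In the isochronous model the tori are translates of each other in $(A,B)$. Whenever $\det D\ne0$, the inverse function theorem joins nearby tori of equal energy, as in §8 of [GGM1]. For generic $f$ with one singular point, theorem 3 thus gives chains of any length with $\varepsilon$ independent of $\eta$.

*(D) What is not covered.* We give no rate for the remainder in (4.7). We do not treat the fast term of order one of [Gu], so his question on the range of $c$ is answered only when that term is absent. For $N\ge2$ below the threshold we need $b_0\ne0$, so the case of zero average left open in [BFGS] is not settled. Finally, §5(C) does not control the slow angle in the anisochronous model with $a=0$ and $c\le N-1$.

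## Appendix A1: Torus and whiskers.

*(A) The torus.* We seek it in the form $\varphi=\Phi(\theta,\lambda)$, $\alpha=\theta+\delta\Lambda(\theta,\lambda)$, $I=\mathcal D\Phi$, $A=\mathcal D\Lambda$, with $B$ fixed by $H=0$. On functions of $(\theta,\lambda)$, $\mathcal D$ means $\omega\partial_\theta+\Omega\partial_\lambda$. The equations are

$$T_1:=\mathcal D^2\Phi+\partial_\varphi V=0,\qquad T_2:=\mathcal D^2\Lambda+\partial_\alpha V=0.$$

Put $e=\partial_\theta\Phi$ and $l=1+\delta\partial_\theta\Lambda$. Integration by parts shows that $eT_1+lT_2$ has zero mean on the torus, for any $\Phi,\Lambda$.

We use the norms $\|g\|_s=\sum|g_k|e^{s|k|}$. In them $(1-\mathcal D^2)^{-1}\mathcal D^i$ has norm at most one for $i=0,1,2$.

As in [GGM2], we deal with the low harmonics first. Let $\Pi$ project on the modes with $k\ne0$ and $|k_1|\le\Omega/4$. Their divisors are at least $\omega$, and at least $\Omega/2$ if $k_2\ne0$. Hence $\|\delta\mathcal D^{-2}\Pi\|\le4$, and

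$$\Phi=(1-\mathcal D^2)^{-1}(\Phi-\sin\Phi+\varepsilon\partial_\varphi f),\qquad\Lambda=-\varepsilon\mathcal D^{-2}\Pi\,\partial_\alpha f$$

is a contraction for $(\Phi,\delta\Lambda)$ in $\|\cdot\|_{12}$. Its solution is odd and satisfies

$$\Phi,\ \mathcal D\Phi,\ \omega^2\Lambda,\ \omega\mathcal D\Lambda,\ \tilde\Lambda,\ \mathcal D\tilde\Lambda=O(\varepsilon).\tag{A1.1}$$

It has $T_1=0$. The nonconstant part of $T_2$ is $O(\varepsilon e^{-\Omega/4})$ in $\|\cdot\|_{11}$. So is its mean, because $lT_2$ has zero mean.

We finish with Newton's method in configuration space, in the manner of [SZ]. Correct $\Phi$ by $v+\delta ew$ and $\Lambda$ by $lw$, where $w=\mathcal D^{-1}W$ and

$$(\mathcal D^2+\partial_\varphi^2V)v+\delta\big(\mathcal D(eW)+W\mathcal De\big)=-T_1,$$

$$(l^2+\delta e^2)W+e\mathcal Dv-v\mathcal De=c_0-\mathcal D^{-1}(eT_1+lT_2).$$

The unknowns are $v$, a function $W$ of zero mean, and a constant $c_0$. Apply $(1-\mathcal D^2)^{-1}$ to the first line. In the norm $\|v\|+\|\mathcal Dv\|+\|W\|+|c_0|$ the system is then an $O(\varepsilon)$ perturbation of a diagonal invertible one.

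Differentiate $T_1,T_2$ in $\theta$ and compare with their linearizations. One finds that, up to terms quadratic in the corrections, the new $T_1$ is $\delta w\,\partial_\theta T_1$, and the new $eT_1+lT_2$ is

$$v\,\partial_\theta T_1+\delta w\,(e\,\partial_\theta T_1+l\,\partial_\theta T_2).$$

By (2.3), with a loss $\varsigma$ in the width, the corrections are at most $(\Omega/\varsigma)^C\|T\|$ and the new error is at most $(\Omega/\varsigma)^C\|T\|^2$. The initial error is exponentially small, so the iteration converges with total correction $O(\varepsilon e^{-\Omega/5})$.

Oddness is preserved, and (A1.1) holds in $\|\cdot\|_{10}$. The construction is analytic in $\varepsilon$, so it sums the perturbation series of the torus.

*(B) The whiskers.* Put $\theta=\psi+\omega u$ with $|\psi|<1$, and seek solutions

$$\varphi=\Phi+\varphi^0(u)+\xi,\qquad\alpha=\theta+\delta(\Lambda+\upsilon),\qquad A=\mathcal D(\Lambda+\upsilon).$$

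Let $\langle\!\langle g\rangle\!\rangle$ be the value of $g$ at this point minus its value on the torus. The equations are

$$(\mathcal D^2-1)\xi=\sin(\Phi+\varphi^0+\xi)-\sin\Phi-\sin\varphi^0-\xi-\varepsilon\langle\!\langle\partial_\varphi f\rangle\!\rangle,\qquad\mathcal D^2\upsilon=-\varepsilon\langle\!\langle\partial_\alpha f\rangle\!\rangle.$$

Work on $\operatorname{Re}u\ge T$, $|\operatorname{Im}u|\le4$, with the norm $\sum_ke^{2|k|}\sup_ue^{(\operatorname{Re}u-T)/2}|[\xi]_k|$.

Invert $\mathcal D$ and $\mathcal D-1$ by horizontal integration from $+\infty$. Invert $\mathcal D+1$ on the mode $k$ by integrating along the segment from $T+4i\operatorname{sign}k$. These inverses are bounded uniformly in $T$ and $\Omega$.

The right sides are $O(\varepsilon)$ at $\xi=\upsilon=0$ and have Lipschitz constant $O(|\varepsilon|+e^{-T})$. For $T$ large and fixed we get a solution with $\xi,\upsilon,\mathcal D\xi,\mathcal D\upsilon=O(\varepsilon)$. It is analytic in $\psi$ and real for real arguments. The horizontal flow extends it, with the same bounds, to a neighbourhood of the closure of $\mathcal U$.

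This is $W^+$. The symplectic form on its coordinate vectors is constant along motions and tends to its value on the torus. That value is zero, since the form is exact and the rotation is irrational. So $W^+$ is lagrangian.

Time reversal, with $(\varphi,\alpha,\lambda)\mapsto(2\pi-\varphi,-\alpha,-\lambda)$, gives $W^-$ and the intersection over $(\pi,0,0)$. Since $(\varphi,\alpha)=(\varphi^0(u),\psi+\omega u)+O(\varepsilon)$, the whiskers are graphs with the stated bounds.

On $\varphi=\pi$, integrating the equation for $\upsilon$ from $\pm\infty$ gives

$$\mathcal D\upsilon^+-\mathcal D\upsilon^-=\varepsilon\partial_\alpha\mathcal M+O(\varepsilon^2).$$

At given $(\alpha,\lambda)$ the two values of $\theta$ differ by $O(\delta\varepsilon)$. So the two values of $\mathcal D\Lambda$ differ by $O(\varepsilon^2\delta/\omega)=O(\varepsilon^2)$. This proves (1) and (2).

For (3), fix $\psi$ at its homoclinic value and shift $u$ by $O(\varepsilon)$, so that the homoclinic point corresponds to $(0,0)$. Put

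$$y=(\Lambda+\upsilon)(u,\lambda)-(\Lambda+\upsilon)(0,0)-\bar Au.$$

By (A1.1), $[\Lambda]_0(\psi+\omega u)$ has second $u$-derivative $O(\varepsilon)$. The functions $\tilde\Lambda$ and $\upsilon$, with their $\mathcal D$-derivatives, are $O(\varepsilon)$. At $(0,0)$ we have $y=0$ and $\mathcal Dy=A_h-\bar A=O(\varepsilon)$. Hence $y,\mathcal Dy=O(\varepsilon)$ on $\mathcal U$. ∎

## Appendix A2: The Stokes function.

Statements close to proposition 2 are found in [Gl], [Ba] and [BFGS]. We derive the form we need from the estimates of §6 and §7.

Take $\Omega=1$, $d=|z|$, $\nu=\|P\|$, and the reference solution $\log(2/z^2)$ of $\Psi''=e^\Psi$. If $n=1$, apply (6.1) with $\tilde F=Pe^\Psi$. If $n\ge2$ no substitution is needed, since $nPe^{n\Psi}=O(\nu|z|^{-4})$ already satisfies (6.2). In both cases we get (6.3).

The linearized equation has the solutions $z^2$ and $1/z$. So

$$|U(z,z')|\le C\max(|z'/z|,|z/z'|^2).$$

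Therefore the equation

$$Y(z,\lambda)=\int_{\pm\infty}^0U(z,z+t)\,\mathcal N(Y)(z+t,\lambda+t)\,dt$$

is a contraction for the norm $\sup|z|^2|Y|_z$ when $R$ is large. It gives $\Psi^\pm$, analytic in $(z,\lambda,P)$.

Suppose another solution on a half line differs from $\Psi^\pm$ by $w=O(|z|^{-2})$. The equation gives $w''=O(|z|^{-4})$, hence $w'=O(|z|^{-3})$. So this solution also has $|Y|_z=O(|z|^{-2})$ and solves the same integral equation. It follows that $w=0$.

On the ray $z=-is$, $s\ge R$, the difference $\Delta=Y^+-Y^-=O(s^{-2})$ satisfies (6.5) with $\mathcal G=\mathcal P\Delta$. Here $u_k=-iR$ for $k\ge1$, while for $k\le0$ we take $u_k=-i\infty$ and there is no boundary term.

For both weights $w=s^{-2}$ and $w=s^{5/2}e^{-s}$ one has $|U_k(z,z')|w(z')\le Cw(z)$ on these paths. So the integral equation is a contraction in both spaces, and its inhomogeneous term lies in the smaller one. By uniqueness in the larger space, $\|\Delta\|_1\le C\nu$.

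The computation of §7(A) now applies to the energy of the reference equation. It differs from $\mathcal E$ by an analytic function of size $O(\nu|z|^{-3})$. Hence $e^s[\mathcal E^+-\mathcal E^-]_1(-is)$ varies by $O(\nu^2s^{-1/2})$ beyond $s$. This proves (4.5). The convergence is locally uniform in $P$, so $\Theta_n$ is entire.

The symmetry $(z,\lambda)\mapsto(-z^*,-\lambda^*)$ exchanges $\Psi^\pm$ and conjugates the coefficients of $P$. It shows that $\Theta_n$ has real Taylor coefficients.

Since $\mathcal D_0\mathcal E=-\tilde P\,\mathcal D_0e^{n\Psi}$ and $\mathcal E^\pm$ vanishes at infinity,

$$\mathcal E^\pm(z,\lambda)=\int_0^{\pm\infty}\tilde P(\lambda+t)\,\frac d{dt}e^{n\Psi^\pm(z+t,\lambda+t)}\,dt.\tag{A2.1}$$

For $\tilde P=0$ the two solutions coincide, and $e^\Psi=2/\sigma^2$. Here $\sigma=z$ if $\bar P=0$. Otherwise $\sigma(z)$ is given by (5.8) with $g=2^{n-1}\bar P$ and $m=2n-2$. Differentiating (A2.1) at $\tilde P=0$ and integrating by parts gives

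$$\Theta_n(P)=\frac{[P]_1}{2\pi}\int_{\mathbb R-is}e^{iz}\Big(\frac2{\sigma(z)^2}\Big)^ndz+O(\|\tilde P\|^2).\tag{A2.2}$$

For $\sigma=z$ the residue at $0$ gives (4.6). For $n\ge2$,

$$\sigma^{-2n}=z^{-2n}\Big(1+\frac{ng}{m-1}z^{-m}+O(g^2)\Big).$$

The second term has a nonzero residue against $e^{iz}$, so the coefficient of $\bar P\,[P]_1$ in $\Theta_n$ is not zero. ∎
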